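\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\varepsilon}

\title[Prescribed ends in multipartite tournaments]{Spanning paths and walks with prescribed ends in multipartite tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalised path in a multipartite tournament may follow arcs or jump within a part, and its length is the number of arcs it follows. Bang-Jensen, Wang and Yeo showed that a longest generalised path can be found in polynomial time, and left open the complexity of the problem when both ends are prescribed. We prove that this problem is NP-hard, whether or not the path is required to be spanning. By the same method we prove that it is NP-hard to find a shortest spanning walk with prescribed ends in a bipartite tournament. A shortest spanning closed walk can be found in polynomial time, so the distance functions of bipartite tournaments form a class on which the travelling salesman problem is easy but its path version is hard.
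\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Problems about spanning paths and cycles are NP-complete for general digraphs~\cite{Karp}, but often become easy for tournaments. Every tournament has a Hamilton path~\cite{Redei}, and every strong tournament has a Hamilton cycle~\cite{Camion}. It is harder to decide whether there is a Hamilton path from one given vertex to another. Even so, Bang-Jensen, Manoussakis and Thomassen~\cite{BMT} gave a polynomial-time algorithm for this, building on work of Thomassen~\cite{Thomassen}. Much effort has gone into extending these results to multipartite tournaments. Here we show that for two natural optimisation problems the extension fails when both ends are prescribed.

A \emph{semicomplete multipartite digraph} is a digraph whose vertices are partitioned into independent sets, called \emph{parts}, so that any two vertices in different parts are joined by at least one arc. It is a \emph{multipartite tournament} if they are always joined by exactly one arc, and a \emph{bipartite tournament} if in addition there are two parts. It is \emph{semicomplete} if every part is a single vertex. Following~\cite{BWY}, a \emph{generalised path}, or \emph{G-path}, is a sequence $v_0, \dots, v_k$ of distinct vertices in which each \emph{step} $(v_{i-1}, v_i)$ is either an arc or a \emph{jump}, that is, a pair of vertices in the same part. The \emph{length} of a path, walk or G-path is the number of its steps which are arcs. We use the prefix `$(x,y)$-' to say that it begins at $x$ and ends at $y$, and call it \emph{spanning} if it includes every vertex. So a longest spanning $(x,y)$-G-path is one with the fewest jumps, and measures how close the digraph comes to having a Hamilton $(x,y)$-path.

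\subsection{Previous work}

We mention only the results closest to ours, and refer to the book of Bang-Jensen and Gutin~\cite{BG} for a full account. A \emph{cycle factor} is a collection of disjoint cycles covering all vertices. Hamiltonian bipartite tournaments were characterised as follows.

\begin{thm}[Gutin~\cite{Gutin84}; H\"aggkvist and Manoussakis~\cite{HM}]\label{thm:bip}
A bipartite tournament has a Hamilton cycle if and only if it is strong and has a cycle factor.
\end{thm}

For arbitrary semicomplete multipartite digraphs, Gutin~\cite{Gutin93} showed that a longest path can be found in polynomial time, and Bang-Jensen, Gutin and Yeo~\cite{BGY} gave a polynomial-time algorithm for the Hamilton cycle problem. More recently Bang-Jensen, Wang and Yeo studied G-paths, which they related to the $\{0,1\}$-travelling salesman problem.

\begin{thm}[Bang-Jensen, Wang and Yeo~\cite{BWY}]\label{thm:BWY}
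Given a semicomplete multipartite digraph $D$, one can in polynomial time
\begin{enumerate}[label=(\roman*)]
\item find a spanning G-path of maximum length in $D$, and
\item decide, for given vertices $x$ and $y$, whether $D$ has a spanning $(x,y)$-G-path.
\end{enumerate}
\end{thm}

They left open the complexity of the problem which combines these two, namely finding a spanning $(x,y)$-G-path of maximum length~\cite[Section~4]{BWY}. They linked it to the conjecture that a longest $(x,y)$-path in a semicomplete digraph can be found in polynomial time~\cite[Conjecture~7.3.7]{BG}; see Bai, Yan and Zhou~\cite{BYZ} for recent work on that conjecture.

The closest known hardness results concern paths which must meet each part in a specified way. Bang-Jensen, Maddaloni and Simonsen~\cite{BMS} proved that it is NP-complete to decide whether a semicomplete multipartite digraph has an $(x,y)$-path meeting every part. Brinkmann~\cite{Br1,Br2} extended this to other lower and upper bounds on the number of vertices used from each part, and to parts of size two. In those problems the difficulty lies in choosing which vertices to omit, a choice which a spanning G-path does not have.

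\subsection{New results}

Our main theorem settles the problem of Bang-Jensen, Wang and Yeo.

\begin{thm}\label{thm:gpath}
Given a multipartite tournament $D$, vertices $x$ and $y$ and an integer $K$, it is NP-complete to decide whether $D$ has a spanning $(x,y)$-G-path of length at least $K$. The same is true if the word `spanning' is omitted.
\end{thm}

A simple amplification shows that the optimum cannot even be estimated closely.

\begin{coro}\label{cor:gap}
For any fixed $\eps>0$ it is NP-hard to approximate the maximum length of an $(x,y)$-G-path in a multipartite tournament on $n$ vertices to within an additive error of $n^{1-\eps}$.
\end{coro}

Another way to relax the Hamilton path problem is to allow repeated vertices instead of jumps. Finding a shortest spanning closed walk in a strong digraph is the travelling salesman problem for its distance function. For bipartite tournaments this can be done in polynomial time, as a quick consequence of Theorem~\ref{thm:bip} (see Proposition~\ref{prop:closed}). Our second theorem shows that the path version behaves quite differently.

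\begin{thm}\label{thm:walk}
Given a strong bipartite tournament $D$, vertices $x$ and $y$ and an integer $K$, it is NP-complete to decide whether $D$ has a spanning $(x,y)$-walk of length at most $K$.
\end{thm}

This has a consequence for ordinary paths.

\begin{coro}\label{cor:steiner}
Given a bipartite tournament $D$, vertices $x$ and $y$, a set $X \subseteq V(D)$ and an integer $K$, it is NP-complete to decide whether $D$ has an $(x,y)$-path of length at most $K$ which contains every vertex of $X$.
\end{coro}

\subsection{Organisation of the paper}

Section~\ref{sec:defs} introduces the two structures from which our digraphs are built, networks and ladders. In Section~\ref{sec:proofs} we state a key lemma about each, and deduce the results above from them. The two lemmas are proved in Sections~\ref{sec:ladder} and~\ref{sec:network}. Section~\ref{sec:remarks} discusses what remains open.

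\section{Networks and ladders}\label{sec:defs}

\subsection{Notation}

We write $[k]$ for $\{1,\dots,k\}$. An \emph{oriented graph} is a digraph with no loops, parallel arcs or cycles of length two. A \emph{source} is a vertex of in-degree zero and a \emph{sink} is a vertex of out-degree zero. A \emph{formula} is a conjunction of at least one clause, where each clause is a disjunction of three literals. Deciding whether a formula is satisfiable is NP-complete~\cite{Karp}.

\subsection{Networks}

We first encode a formula in a sparse acyclic digraph of the following kind.

\begin{definition}\label{def:network}
A \emph{network} of \emph{height} $H \geq 3$ is an oriented graph $N$, together with a partition of $V(N)$ into \emph{layers} $V_1,\dots,V_H$ and vertices $x \in V_1$ and $y \in V_H$, such that the following hold.
\begin{enumerate}[label=(N\arabic*)]
\item Every arc goes from some $V_h$ either to $V_{h+1}$ or to $V_{h+2}$. We call it a \emph{plain arc} in the first case and a \emph{toll arc} in the second.
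\item\label{N2} The set of sources is $V_1$, the set of sinks is $V_H$, and $|V_1| = |V_H| \geq 2$.
\item\label{N3} The toll arcs are pairwise vertex-disjoint, and no path beginning at $x$ contains a toll arc.
\end{enumerate}
A \emph{routing} of $N$ is a collection of vertex-disjoint paths, each from $V_1$ to $V_H$, which together cover $V(N)$. A routing is \emph{escaping} if its path beginning at $x$ does not end at $y$.
\end{definition}

Call a set $F$ of arcs of an acyclic digraph \emph{perfect} if every vertex other than a sink is the tail of exactly one arc of $F$, and every vertex other than a source is the head of exactly one arc of $F$. By~\ref{N2}, the perfect sets of a network are precisely the arc sets of its routings.

\subsection{Ladders}

We then add vertices which allow the paths of a routing to be joined end to end. To control the many further arcs which a multipartite tournament must have, we give each vertex $v$ an entry level $a(v)$ and an exit level $b(v)$.

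\begin{definition}\label{def:levelled}
Let $L \geq 2$. An \emph{$L$-levelled digraph} is an oriented graph $M$ with maps $a,b : V(M) \to \{0,1,\dots,2L\}$ such that the following hold.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} $b(u) = a(v)$ for every arc $uv$.
\item\label{L2} $a(v) < b(v)$ for every vertex $v$.
\item\label{L3} Each $a(v)$ is odd or equal to $0$, and each $b(v)$ is odd or equal to $2L$.
\item\label{L4} The sets $S := \{v : a(v) = 0\}$ and $T := \{v : b(v) = 2L\}$ both have size $s+1$ for some $s \geq 1$.
\end{enumerate}
The \emph{ladder extension} $M^+$ is the oriented graph formed from $M$ by adding disjoint sets $R_1,\dots,R_L$ of $s$ new vertices each, called \emph{rungs}, and all arcs from $T$ to $R_L$, from $R_i$ to $R_{i-1}$ for $2 \leq i \leq L$, and from $R_1$ to $S$. For $v \in R_i$ we set $a(v) := 2i$ and $b(v) := 2i-2$.
\end{definition}

For $u, v \in V(M^+)$ define the \emph{gain} $g(v)$ and the \emph{slack} $\sigma(u,v)$ by
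\[ g(v) := b(v)-a(v) \qquad\text{and}\qquad \sigma(u,v) := b(u)-a(v). \]
Every arc of $M^+$ has slack zero. Moreover, for any sequence $v_0,\dots,v_k$ of vertices with $v_0 \in S$ and $v_k \in T$, regrouping the terms gives
\begin{equation}\label{eq:sum}
\sum_{i=1}^k \sigma(v_{i-1},v_i) = \sum_{i=0}^k g(v_i) + a(v_0) - b(v_k) = \sum_{i=0}^k g(v_i) - 2L.
\end{equation}

\section{Proofs of the main results}\label{sec:proofs}

Both reductions rest on the next two lemmas. The first says that it is hard to tell whether all routings of a network link $x$ to $y$.

\begin{lemma}[Network lemma]\label{lem:network}
Given a formula $\varphi$, one can construct in polynomial time a network which has an escaping routing if and only if $\varphi$ is satisfiable.
\end{lemma}

The second says that a ladder extension can be completed to a multipartite tournament using only arcs of positive slack, and that the ladder can join up any family of paths which does not already link $x$ to $y$.

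\begin{lemma}[Ladder lemma]\label{lem:ladder}
Let $M$ be an $L$-levelled digraph, and let $x \in S$ and $y \in T$.
\begin{enumerate}[label=(\roman*)]
\item\label{lad:complete} Let $\mathcal P$ be a partition of $V(M^+)$ into independent sets of $M^+$ such that each rung lies within a single set. Then one can construct in polynomial time a multipartite tournament $D \supseteq M^+$ with parts $\mathcal P$ in which every arc not in $M^+$ has positive slack.
\item\label{lad:join} Let $G$ be a digraph with vertex set $V(M)$, and let $P_0,\dots,P_s$ be paths in $G$, not necessarily disjoint, whose first vertices form the set $S$ and whose last vertices form the set $T$. Suppose that the path beginning at $x$ does not end at $y$. Then $G \cup M^+$ has an $(x,y)$-walk which consists of one traversal of each $P_i$ and one visit to each vertex of each rung.
\end{enumerate}
\end{lemma}

Completing a sparse digraph by arcs which lead backwards is a standard device, used for instance in~\cite{BMS,Br1}. Our levels play the role of dual variables for the assignment problem: by~\eqref{eq:sum}, a solution which meets the resulting bound uses none of the added arcs.

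\subsection{Generalised paths}

Here the toll arcs of the network become jumps.

\begin{proof}[Proof of Theorem~\ref{thm:gpath}]
Both problems are clearly in NP. Let $\varphi$ be a formula and let $N$ be the network given by Lemma~\ref{lem:network}, with layers $V_1,\dots,V_H$ and vertices $x$ and $y$. Form $M$ from $N$ by deleting the toll arcs. For $v \in V_h$ set
\[ a(v) := \begin{cases} 0 & \text{if } h=1,\\ 4h-3 & \text{otherwise,}\end{cases}
\qquad
b(v) := \begin{cases} 4H & \text{if } h=H,\\ 4h+1 & \text{otherwise.}\end{cases} \]
Then $M$ is $L$-levelled with $L = 2H$, $S = V_1$ and $T = V_H$, and every toll arc $uv$ has $\sigma(u,v) = -4$.

Let $\mathcal P$ consist of the rungs, the pairs $\{u,v\}$ for which $uv$ is a toll arc, and the remaining vertices as singletons. This is a partition by~\ref{N3}. Its sets are independent in $M^+$, since the ends of a toll arc are two layers apart. Let $D$ be given by Lemma~\ref{lem:ladder}\ref{lad:complete}, and set
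\[ K := \frac14 \sum_{v \in V(D)} \bigl(g(v)+4\bigr) - H - 1. \]
This is an integer, because the gain is $5$ on $V_1$, is $3$ on the equally large set $V_H$, is $4$ on the other layers, and is $-2$ on the $2Hs$ rung vertices.

Define the \emph{cost} of a step $(u,v)$ to be $\sigma(u,v)$ if it is an arc of $D$, and $\sigma(u,v)+4$ if it is a jump. A jump within a rung has cost $2$. If $uv$ is a toll arc, then the jump $(u,v)$ has cost $0$, whilst the jump $(v,u)$ has positive cost because $b(v) > a(u)$. So every step has non-negative cost, and the steps of cost zero are exactly the arcs of $N \cup M^+$.

Now let $P$ be any $(x,y)$-G-path in $D$, of length $\ell$, with $j$ jumps and total cost $C$. By~\eqref{eq:sum} we have $C = \sum_{v \in V(P)} g(v) - 4H + 4j$. Since $P$ has $\ell+j+1$ vertices, this gives
\[ 4(\ell+1) = \sum_{v \in V(P)} \bigl(g(v)+4\bigr) - 4H - C. \]
Every vertex has $g(v)+4>0$. Hence $\ell \leq K$, with equality if and only if $P$ is spanning and $C = 0$, that is, if and only if $P$ is a Hamilton $(x,y)$-path of $N \cup M^+$.

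It therefore suffices, for both statements, to show that $N \cup M^+$ has a Hamilton $(x,y)$-path if and only if $N$ has an escaping routing. An escaping routing yields such a path by Lemma~\ref{lem:ladder}\ref{lad:join} with $G = N$. Conversely, let $P$ be such a path. It can enter the rungs only from $V_H$ and leave them only to $V_1$, so deleting the rung vertices from $P$ leaves a routing of $N$. The path of this routing which begins at $x$ is followed on $P$ by a rung vertex, so it does not end at $y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Take $D$, $x$, $y$ and $K$ as above. By~\ref{N2} the digraph $N \cup M^+$ is strong, so $D$ has an $(x,y)$-G-path. The maximum length $\ell$ of such a G-path is $K$ if $\varphi$ is satisfiable and at most $K-1$ otherwise.

Let $D_1,\dots,D_r$ be disjoint copies of $D$, where $r := \lceil (3|V(D)|)^{1/\eps} \rceil$, and let $x_i$ and $y_i$ be the copies of $x$ and $y$ in $D_i$. Keep the parts of different copies distinct. Add the arcs $y_ix_{i+1}$ for $i<r$, and join every other pair of vertices in different copies by an arc directed from the later copy to the earlier one. The result is a multipartite tournament on $n = r|V(D)|$ vertices.

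The only step from the first $i$ copies to the others is $y_ix_{i+1}$, and a G-path can use it at most once. So an $(x_1,y_r)$-G-path consists of one $(x_i,y_i)$-G-path in each copy, joined by these arcs, and its maximum length is $r\ell + r-1$. The values in the satisfiable and unsatisfiable cases thus differ by at least $r$, and $r > 2n^{1-\eps}$.
\end{proof}

\subsection{Spanning walks}

We first verify that the closed version of the problem is easy.

\begin{prop}\label{prop:closed}
A shortest spanning closed walk in a strong bipartite tournament can be found in polynomial time.
\end{prop}

\begin{proof}
By a minimum-cost flow computation, find a non-negative integer circulation $f$ minimising $\sum_e f(e)$, subject to the flow $\mu(v)$ through each vertex $v$ being at least $1$. Every spanning closed walk gives such a circulation, so $\sum_e f(e) = \sum_v \mu(v)$ is a lower bound on its length. In particular this sum is at most the square of the number of vertices.

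Replace each vertex $v$ by $\mu(v)$ independent copies with the same adjacencies. The result is a strong bipartite tournament. It has a cycle factor, obtained by distributing $f(e)$ copies of each arc $e$ so that each new vertex has one entering and one leaving arc. By Theorem~\ref{thm:bip} it has a Hamilton cycle, which can be found in polynomial time (see~\cite{BG}). This cycle projects to a spanning closed walk of length $\sum_v \mu(v)$.
\end{proof}

For the path version we arrange that using a toll arc means visiting two vertices for a second time.

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
A strong digraph on $n$ vertices has a spanning $(x,y)$-walk of length at most $n^2$, so the problem is in NP. Let $\varphi$ be a formula and let $N$ be the network given by Lemma~\ref{lem:network}, with layers $V_1,\dots,V_H$ and vertices $x$ and $y$.

We first remove the toll arcs. For each toll arc $e = uv$, say with $u \in V_{h-1}$ and $v \in V_{h+1}$, add a path $Q_e$ which has one new vertex in each of the layers $1, \dots, H$ in turn. Let $z_e$ be its vertex in layer $h$, and replace $e$ by the arcs $uz_e$ and $z_ev$. In the resulting digraph $N'$ every arc goes from a layer to the next.

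Next form $M$ from $N'$ by replacing each vertex with a short path, its \emph{block}. The block of $z_e$ is $z_e^1z_e^2$, and we call these two vertices \emph{special}. The block of any other vertex $v$ is $v^1v^2v^3v^4$. Each arc $uv$ of $N'$ becomes an arc from the last vertex of the block of $u$ to the first vertex of the block of $v$. For blocks in layer $h$ set
\begin{align*}
a(v^j) &:= 8h+2j-9, & b(v^j) &:= 8h+2j-7 && (j \in [4]),\\
a(z_e^j) &:= 8h+4j-11, & b(z_e^j) &:= 8h+4j-7 && (j \in [2]),
\end{align*}
so that each such block runs from level $8h-7$ to level $8h+1$. We make two exceptions: $a(v^1) := 0$ in the first layer and $b(v^4) := 8H$ in the last layer. Then $M$ is $L$-levelled with $L = 4H$, and $x^1 \in S$ and $y^4 \in T$. The paths from $S$ to $T$ in $M$ correspond exactly to the paths from the first layer to the last layer in $N'$. Special vertices have gain $4$, and all other vertices of $M^+$ have gain less than $4$.

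Let $A$ consist of the vertices of $M$ with odd superscript together with the rungs $R_i$ with $i$ even, and let $B := V(M^+) \setminus A$. As $L$ is even, both sets are independent in $M^+$. Let $D$ be the bipartite tournament given by Lemma~\ref{lem:ladder}\ref{lad:complete} for $\mathcal P = \{A,B\}$. By~\ref{N2} every vertex of $M$ lies on a path from $S$ to $T$, so $M^+$ is strong, and hence so is $D$. Set
\[ K := \frac14\sum_{v \in V(D)} \bigl(4-g(v)\bigr) + 2H - 1. \]
This is an integer: blocks in the first and last layers, which are equal in number, contribute $7$ and $9$ to the sum, other blocks contribute $8$ or $0$, and the rungs contribute $24Hs$.

Let $W$ be a spanning $(x^1,y^4)$-walk in $D$, of length $\ell$ and total slack $C$, which visits each vertex $v$ exactly $\mu(v)$ times. Then $\sum_v \mu(v) = \ell+1$, and $C = \sum_v \mu(v)g(v) - 8H$ by~\eqref{eq:sum}, so
\[ 4(\ell+1) = \sum_{v \in V(D)} \mu(v)\bigl(4-g(v)\bigr) + 8H + C. \]
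It follows that $\ell \geq K$, with equality if and only if
\begin{equation}\label{eq:tight}
W \text{ is a walk in } M^+ \text{ which visits each non-special vertex exactly once.}
\end{equation}
It remains to show that a spanning $(x^1,y^4)$-walk satisfying~\eqref{eq:tight} exists if and only if $N$ has an escaping routing.

Suppose that $N$ has an escaping routing. Divert each toll arc $e$ of the routing through $z_e$, and add the paths $Q_e$ for all toll arcs $e$ of $N$. This gives a family of paths in $N'$ from the first layer to the last, which covers each $z_e$ once or twice and every other vertex exactly once. Applying Lemma~\ref{lem:ladder}\ref{lad:join} to the corresponding paths in $M$ gives a walk as required. Note that this walk visits no vertex more than twice.

Conversely, suppose that $W$ satisfies~\eqref{eq:tight}. Deleting the rung vertices breaks $W$ into walks in $M$ from $S$ to $T$, which are paths since $M$ is acyclic. They correspond to a family $\mathcal F$ of paths in $N'$ from the first layer to the last, covering each vertex other than the $z_e$ exactly once. The path of $\mathcal F$ which begins at $x$ does not end at $y$, because $W$ visits $y^4$ only at its end and must visit the rungs before that.

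Consider a toll arc $e = uv$, and let $u'$ and $v'$ be the predecessor and successor of $z_e$ on $Q_e$. The only arc leaving $u'$ is $u'z_e$, and the only arc entering $v'$ is $z_ev'$, so $\mathcal F$ uses each of these exactly once. The only other arcs at $z_e$ are $uz_e$ and $z_ev$. Since $\mathcal F$ enters and leaves $z_e$ equally often, it uses both of these or neither.

Let $F$ consist of the plain arcs of $N$ used by $\mathcal F$, together with the toll arcs $e=uv$ for which $\mathcal F$ uses $uz_e$ and $z_ev$. By the last two paragraphs $F$ is a perfect set in $N$, so it is the arc set of a routing. By~\ref{N3} the path of this routing which begins at $x$ has only plain arcs, so it is the path of $\mathcal F$ which begins at $x$. The routing is therefore escaping.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:steiner}]
Membership of NP is clear. Take $D$ and $K$ from the previous proof, and form a bipartite tournament $D'$ by replacing every vertex with two independent copies with the same adjacencies. Identify $X := V(D)$ with the set of first copies. An $(x^1,y^4)$-path in $D'$ containing $X$ projects to a spanning $(x^1,y^4)$-walk in $D$ of the same length. So if there is such a path of length at most $K$, then $\varphi$ is satisfiable. Conversely, if $\varphi$ is satisfiable, then we found a spanning walk of length $K$ which visits $x^1$ and $y^4$ once and every vertex at most twice. Using second copies for second visits turns it into the required path.
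\end{proof}

\section{Proof of the ladder lemma (Lemma~\ref{lem:ladder})}\label{sec:ladder}

For~\ref{lad:complete}, let $u$ and $v$ lie in different sets of $\mathcal P$ and be non-adjacent in $M^+$. It suffices to show that $\sigma(u,v)>0$ or $\sigma(v,u)>0$, as we may then add one arc between them in a direction of positive slack. There are three cases.

If $u,v \in V(M)$, then $\sigma(u,v)+\sigma(v,u) = g(u)+g(v)$, which is positive by~\ref{L2}.

Next suppose that $u \in R_i$ and $v \in R_j$, where $i \geq j$. Each rung lies within one set of $\mathcal P$, and consecutive rungs are completely joined, so $i \geq j+2$. Hence $\sigma(u,v) = 2i-2-2j>0$.

Finally suppose that $u \in V(M)$ and $v \in R_i$. If neither slack is positive, then
\[ 2i-2 \leq a(u) < b(u) \leq 2i, \]
so $a(u) = 2i-2$ or $b(u) = 2i$. By~\ref{L3}, the first alternative implies that $i=1$ and $u \in S$, and the second that $i=L$ and $u \in T$. Either way $u$ and $v$ are adjacent in $M^+$, a contradiction. This proves~\ref{lad:complete}.

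For~\ref{lad:join}, the path beginning at $x$ differs from the path ending at $y$, so we may number the paths so that these are $P_0$ and $P_s$ respectively. Partition the rung vertices into $s$ paths $Z_1,\dots,Z_s$, each with one vertex in each of $R_L,\dots,R_1$ in that order. All arcs from $T$ to $R_L$ and from $R_1$ to $S$ are present, so $P_0Z_1P_1Z_2\cdots Z_sP_s$ is the required walk. \qed

\section{Proof of the network lemma (Lemma~\ref{lem:network})}\label{sec:network}

Throughout this section let $\varphi$ be a formula with variables $X_1,\dots,X_\nu$ and $m$ clauses. The routings of our network will correspond to the truth assignments, and the path beginning at $x$ will trace a token which evaluates $\varphi$. The difficulty is that all unsatisfying assignments must bring the token to the same vertex $y$, whichever clause they violate. We achieve this by running the evaluation backwards once its outcome has been tested. This is Bennett's idea of uncomputation~\cite{Bennett}, and our programs are close relatives of the permutation branching programs of Barrington~\cite{Barrington}.

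\subsection{A reversible program}

Let $\Omega := \{0,1,\dots,m+2\}$ be a set of \emph{wires}, on one of which lies a token. An \emph{instruction} is a triple $(\lambda,p,q)$, where $\lambda$ is a literal and $p$ and $q$ are distinct wires. Under a given truth assignment, the instruction moves the token to $q$ if $\lambda$ is true and the token is on $p$, and otherwise does nothing. Its execution is \emph{safe} unless $\lambda$ is true and the token is already on $q$.

If the $j$th clause of $\varphi$ is $\kappa_1 \vee \kappa_2 \vee \kappa_3$, then its \emph{test} is the sequence
\[ (\neg\kappa_1,0,1),\quad (\neg\kappa_2,1,2),\quad (\neg\kappa_3,2,j+2),\quad (\neg\kappa_2,2,1),\quad (\neg\kappa_1,1,0). \]
Our program consists of $J := 10m$ instructions $(\lambda_t,p_t,q_t)$, for $t \in [J]$. The first $5m$ are the tests of the clauses, in order. The rest reverse them: for $t \in [5m]$, instruction $J+1-t$ is $(\lambda_t,q_t,p_t)$. Given an assignment, start the token on wire $\pi_0 := 0$, and let $\pi_t$ be its wire after $t$ instructions.

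\begin{claim}\label{clm:program}
Under any truth assignment, all $J$ instructions are executed safely and $\pi_J = 0$. Moreover, $\pi_{5m}=0$ if and only if the assignment satisfies $\varphi$.
\end{claim}

\begin{proof}
Suppose that the token is on wire $0$ at the start of the $j$th test. The table lists its wire after each of the five instructions.
\[
\begin{array}{l|ccccc}
\kappa_1 \text{ true} & 0&0&0&0&0\\
\kappa_1 \text{ false, } \kappa_2 \text{ true} & 1&1&1&1&0\\
\kappa_1,\kappa_2 \text{ false, } \kappa_3 \text{ true} & 1&2&2&1&0\\
\kappa_1,\kappa_2,\kappa_3 \text{ false} & 1&2&j+2&j+2&j+2
\end{array}
\]
The only occasion on which an instruction $(\lambda,p,q)$ finds the token on $q$ is the fourth instruction in the second row, and there $\lambda = \neg\kappa_2$ is false. So the test is executed safely. It leaves the token on $0$ if the clause is satisfied, and on $j+2$ otherwise. No later test mentions wire $j+2$, so in the latter case the remaining tests are safe and do nothing. This proves the assertions about the first $5m$ instructions.

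Now suppose that a safe execution of $(\lambda,p,q)$ takes the token from $\pi$ to $\pi'$. Then $(\lambda,q,p)$ safely takes it from $\pi'$ to $\pi$. Indeed, this is trivial if $\lambda$ is false or if $\pi \notin \{p,q\}$, and otherwise safety gives $\pi=p$ and $\pi'=q$. By induction the last $5m$ instructions are therefore safe, and $\pi_{5m+t} = \pi_{5m-t}$ for each $t \in [5m]$. In particular $\pi_J = 0$.
\end{proof}

\subsection{Constructing the network}

We first define a layered digraph $N_0$, with $H := J+3$ layers. Its vertices are as follows, where $p$ ranges over the wires, $\lambda$ over all $2\nu$ literals and $i$ over $[\nu]$.
\[
\begin{array}{c|c|c}
\text{vertex} & \text{range of } t & \text{layer}\\ \hline
u(p,t) & 0 \leq t \leq J & t+2\\
c(\lambda,t) & 0 \leq t \leq J & t+1\\
d(\lambda,t) & 1 \leq t \leq J+1 & t+2\\
e_i & & 2\\
f_i & & J+2
\end{array}
\]
The toll arcs are the arcs $\tau(\lambda,t)$ from $c(\lambda,t)$ to $d(\lambda,t+1)$, for each literal $\lambda$ and $0 \leq t \leq J$. The plain arcs are of four types.
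\begin{enumerate}[label=(\Alph*)]
\item\label{A} For $i \in [\nu]$ and $\lambda \in \{X_i,\neg X_i\}$, the arcs $c(\lambda,0) \to e_i$ and $f_i \to d(\lambda,J+1)$.
\item\label{B} For $t \in [J]$ and $\lambda \neq \lambda_t$, the arc $c(\lambda,t) \to d(\lambda,t)$.
\item\label{C} For $t \in [J]$ and $p \in \Omega$, the arc $u(p,t-1) \to u(p,t)$.
\item\label{D} For $t \in [J]$, the three arcs
\[ c(\lambda_t,t) \to u(p_t,t), \qquad u(p_t,t-1) \to u(q_t,t), \qquad u(q_t,t-1) \to d(\lambda_t,t). \]
\end{enumerate}
Each plain arc advances one layer and each toll arc advances two. The sources of $N_0$ are the vertices $u(p,0)$, $c(\lambda,t)$ and $f_i$. Its sinks are the vertices $u(p,J)$, $d(\lambda,t)$ and $e_i$. So there are equally many of each.

For a truth assignment $\alpha$, let $F_\alpha$ consist of the following arcs:
\begin{itemize}
\item for each false literal $\lambda$, all the toll arcs $\tau(\lambda,t)$;
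\item for each true literal $\lambda$, all its arcs of types~\ref{A} and~\ref{B};
\item for each $t$ with $\lambda_t$ false, all arcs of type~\ref{C} for this $t$;
\item for each $t$ with $\lambda_t$ true, the three arcs of type~\ref{D} for this $t$, and those arcs of type~\ref{C} for this $t$ which have $p \notin \{p_t,q_t\}$.
\end{itemize}

\begin{claim}\label{clm:perfect}
The perfect sets of $N_0$ are exactly the sets $F_\alpha$.
\end{claim}

\begin{proof}
Inspection of the list above shows that each $F_\alpha$ is perfect. For the converse, let $F$ be perfect. Each $e_i$ is entered by exactly one arc of $F$, so there is an assignment $\alpha$ under which $\lambda \in \{X_i,\neg X_i\}$ is true precisely when $c(\lambda,0) \to e_i$ lies in $F$. We prove by induction on $t$ that
\begin{equation}\label{eq:toll}
\text{for every literal } \lambda, \quad \tau(\lambda,t) \in F \text{ if and only if } \lambda \text{ is false,}
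\end{equation}
and, if $t \geq 1$, that $F$ agrees with $F_\alpha$ on the arcs of types~\ref{B}--\ref{D} for this $t$. Exactly two arcs leave each vertex $c(\lambda,t)$, namely $\tau(\lambda,t)$ and one plain arc, and $F$ contains exactly one of them. In particular~\eqref{eq:toll} holds for $t=0$. Likewise exactly two arcs enter $d(\lambda,t)$, namely $\tau(\lambda,t-1)$ and one plain arc.

Let $t \in [J]$. By the induction hypothesis, the plain arc entering $d(\lambda,t)$ lies in $F$ if and only if $\lambda$ is true. For $\lambda \neq \lambda_t$ this is also the plain arc leaving $c(\lambda,t)$, which gives~\eqref{eq:toll} for $\lambda$. For $p \notin \{p_t,q_t\}$ the arc $u(p,t-1) \to u(p,t)$ is the only arc entering $u(p,t)$, so it lies in $F$. This leaves the five arcs
\begin{gather*}
u(q_t,t-1) \to d(\lambda_t,t), \qquad u(q_t,t-1) \to u(q_t,t), \qquad u(p_t,t-1) \to u(q_t,t),\\
u(p_t,t-1) \to u(p_t,t), \qquad c(\lambda_t,t) \to u(p_t,t).
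\end{gather*}
Any two consecutive arcs in this list are either the only two arcs leaving some vertex or the only two arcs entering some vertex. So the five arcs lie alternately in and out of $F$. If $\lambda_t$ is true then $F$ contains the first, third and fifth, and otherwise it contains the second and fourth. This agrees with $F_\alpha$. The fifth arc is the plain arc leaving $c(\lambda_t,t)$, so we also obtain~\eqref{eq:toll} for $\lambda_t$, completing the induction.

Finally, \eqref{eq:toll} for $t=J$ shows that $f_i \to d(\lambda,J+1)$ lies in $F$ if and only if $\lambda$ is true. Hence $F = F_\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:network}]
We modify $N_0$ in two steps. First, split $u(0,5m)$ into two vertices in the same layer: a sink $w^-$, which keeps the entering arcs, and a source $w^+$, which keeps the leaving arcs. Second, extend each source outside the first layer backwards to the first layer, and each sink outside the last layer forwards to the last layer, each by its own path of new vertices and plain arcs. Call the result $N$. Let $x$ be the first vertex of the new path leading to $u(0,0)$, and let $y$ be the last vertex of the new path leading from $u(0,J)$.

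Neither step disturbs the equality between the numbers of sources and sinks, so~\ref{N2} holds. The toll arcs are pairwise vertex-disjoint. Their tails are the vertices $c(\lambda,t)$, which are sources of $N_0$ other than $u(0,0)$ and so cannot be reached from $x$. Thus~\ref{N3} holds, and $N$ is a network. It can clearly be constructed in polynomial time.

Splitting a vertex in this way does not change which sets of arcs are perfect, and every perfect set of $N$ contains all arcs of the new paths. So by Claim~\ref{clm:perfect} the routings of $N$ are given exactly by the sets $F_\alpha$, each together with the new paths.

Fix an assignment $\alpha$. For each $t \in [J]$, the arc of $F_\alpha$ which leaves $u(\pi_{t-1},t-1)$ in $N_0$ goes to $u(\pi_t,t)$. Indeed, by the definition of $F_\alpha$ this could fail only if $\lambda_t$ were true and $\pi_{t-1} = q_t$, and Claim~\ref{clm:program} rules this out. So in the routing given by $\alpha$, the path beginning at $x$ follows the token, unless and until it reaches $w^-$.

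If $\alpha$ satisfies $\varphi$, then $\pi_{5m}=0$. The path therefore reaches $w^-$ and continues along the new path from $w^-$, so it does not end at $y$. If $\alpha$ does not satisfy $\varphi$, then $\pi_{5m} \neq 0$. The path therefore avoids $w^-$, reaches $u(\pi_J,J) = u(0,J)$ and ends at $y$. So the escaping routings of $N$ correspond exactly to the satisfying assignments of $\varphi$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Bang-Jensen, Wang and Yeo~\cite{BWY} also describe a more general setting, in which each part carries a semicomplete digraph and jumps must follow its arcs. Theorem~\ref{thm:gpath} remains true if these digraphs are required to be transitive tournaments. Indeed, an optimal G-path in a satisfiable instance jumps only along toll arcs, so we may orient each part of size two along its toll arc and each rung transitively. In other words, in a vertex-coloured tournament it is NP-hard to find a Hamilton $(x,y)$-path with the fewest monochromatic arcs.

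We have not determined the complexity of deciding whether a semicomplete multipartite digraph has a Hamilton $(x,y)$-path, that is, a spanning $(x,y)$-G-path with no jumps at all (see~\cite{Br1}). Nor do our results bear on longest $(x,y)$-paths in semicomplete digraphs, since the rungs of our ladders are large independent sets. For the Hamilton path problem the obstacle is easy to locate. If only arcs of slack zero may be used, then the choices made at different levels are independent of one another. In our reductions it is the toll arcs which carry the value of a variable from one level to the next, and each use of a toll arc is paid for by a jump or by repeated vertices. It would be interesting to know whether this difference can be turned into a polynomial-time algorithm for Hamilton $(x,y)$-paths, even for bipartite tournaments.

\end{document}
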